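# Complete set of integrals and almost periodic motion of the relativistic string with masses at ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary equations of a relativistic string with masses at the ends are integrated in the three-dimensional Minkowski space $E^1_2$ for all motions of finite energy. No periodicity, smoothness or smallness is assumed. The integrals are collected in one entire function $\Delta(\lambda)$, and all functions that occur are found. The motions with a given $\Delta$ fill a torus, on which the rest-frame time generates a linear flow. Hence every planar motion is almost periodic. Motions with periodic torsions lie on finite-dimensional tori, and Barbashov's constant of motion is recovered from one coefficient of a conserved polynomial.

## 1. Equations of motion and data on a light ray

Two point masses $m_1,m_2>0$ joined by a string of tension $\gamma$ have the action [1,2]

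$$S=-\gamma\int d\tau\int_0^l d\sigma\sqrt{(\dot x x')^2-\dot x^2x'^2}-\sum_{i=1}^2m_i\int d\tau\sqrt{\dot x^2(\tau,\sigma_i)},\tag{1.1}$$

where $\sigma_1=0$, $\sigma_2=l$ and the metric is $(1,-1,-1)$. In the orthonormal gauge

$$x=\tfrac12[\psi_+(\tau+\sigma)+\psi_-(\tau-\sigma)],\qquad \psi_\pm'^2=0 .$$

Write $\dot x(\tau,\sigma_i)=\rho_iu_i$ with $u_i^2=1$, and put $K_i=\gamma/m_i$, $a_i=2/K_i$. The boundary conditions are $\dot u_1=K_1x'(\tau,0)$ and $\dot u_2=-K_2x'(\tau,l)$.

At the first end the incoming wave is $\psi_+(\tau)$ and the outgoing wave is $\psi_-(\tau)$. At the second end they are $\psi_-(\tau-l)$ and $\psi_+(\tau+l)$. At either end the boundary conditions then read

$$\psi'_{\rm in}=\rho u+\dot u/K,\qquad \psi'_{\rm out}=\rho u-\dot u/K.\tag{1.2}$$

By a *motion* we mean a locally absolutely continuous solution $\psi_\pm,u_i$ of (1.2), taken up to reparametrization, with $\psi'_\pm$ null, future directed and nonzero almost everywhere. This is the class of finite energy; it allows kinks and cusps.

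A motion is fixed by arbitrary data on one light ray: $u_1(0)$, the null arc $\psi_+|_{[0,2l]}$, and $u_2(l)$. Indeed, (1.2) gives

$$\dot u=K[\psi'_{\rm in}-(u\psi'_{\rm in})u]=K[(u\psi'_{\rm out})u-\psi'_{\rm out}].$$

The first form bounds $u^0$ forward in $\tau$ and the second bounds it backward. The equations can therefore be solved step by step for all $\tau$ (compare [3]).

After shifting $\psi_\pm$ by opposite constants, we obtain from (1.2)

$$\psi_+(\tau)-\psi_-(\tau)=a_1u_1(\tau),\qquad \psi_+(\tau+2l)-\psi_-(\tau)=2P/\gamma-a_2u_2(\tau+l),\tag{1.3}$$

where $P$ is the total momentum. We use the rest frame, $2P/\gamma=(L,0,0)$, and write $t=x^0$.

Barbashov [4] imposed the further gauge $\psi_\pm''^2=-A^2$, in which the world lines of the masses have torsions $\pm A/\rho_i^2$. He showed that, if these torsions have period $nl$, a sum of the quantities $K_i\rho_i$ at shifted arguments is constant. This gives one integral for a special class of motions. Helicoidal and elliptic solutions were obtained in [5], and linear oscillations about the rotating string in [6].

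We shall remove the periodicity assumption, find a complete set of integrals, and prove that almost periodicity holds for every motion. The result is the theorem at the end of Sect. 5. The periodic case is revisited in Sect. 6.

## 2. Constants of motion without periodicity

To a vector $v$ we assign the matrices

$$H(v)=\begin{pmatrix}v^0+v^1&v^2\\ v^2&v^0-v^1\end{pmatrix},\qquad \hat v=JH(v),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

Then $\det H(v)=(vv)$ and $\hat v\hat w+\hat w\hat v=-2(vw)$. Lorentz transformations act on $\hat v$ by conjugation with $SL_2(\mathbb R)$. A future directed null curve $\psi$ defines a canonical system

$$Y'=\lambda JHY,\qquad H=H(\psi')\ge0 .\tag{2.1}$$

A vector $Y$ is identified with the point $y_1/y_2$, and matrices act on these points by linear-fractional maps. A Herglotz function is a holomorphic map of the upper half-plane $\mathbb C_+$ into itself.

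We use three theorems of Krein and de Branges [7; 8, Chs. 3–5]. They hold for any real $H\ge0$ with $\operatorname{tr}H=2$.

* **(I)** For $\lambda\in\mathbb C_+$, the solution with $\int_0^{\infty}Y^*HY<\infty$ is unique up to a factor. Its value at $0$ is the Weyl function $w_+(\lambda)$. The map $H|_{(0,\infty)}\mapsto w_+$ is a homeomorphism onto the Herglotz functions together with the constants in $\mathbb R\cup\{\infty\}$. The topologies are locally uniform convergence of $\int_0^sH$ and of $w_+$. The same holds on $(-\infty,0)$, where the value at $0$ is denoted by $-w_-$.
* **(II)** The transfer matrix over a finite interval has exponential type $\int\sqrt{\det H}$.
* **(III)** Let $T(\lambda)$ be real entire, with $T(0)=1$ and $\det T=1$. If $T(\lambda)^{-1}$ maps $\mathbb C_+$ into its closure for $\lambda\in\mathbb C_+$, then $T$ is such a transfer matrix.

Put $B_i=1+\lambda a_i\hat u_i$. Since $\hat u$ anticommutes with $\dot{\hat u}$, eqs. (1.2) give $\hat\psi'_{\rm in}\hat u=\hat u\hat\psi'_{\rm out}$ and $a\dot u=\psi'_{\rm in}-\psi'_{\rm out}$. Hence

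$$\dot B=\lambda(\hat\psi'_{\rm in}B-B\hat\psi'_{\rm out}).\tag{2.2}$$

Let $T(\tau)$ be the transfer matrix of $\psi_+$ from $\tau$ to $\tau+2l$, and set

$$M(\tau)=B_2(\tau+l)\,T(\tau)\,B_1(\tau).$$

By (2.2), $\dot M=\lambda[\hat\psi'_-,M]$. Therefore

$$\Delta(\lambda)=\tfrac12\operatorname{tr}M\tag{2.3}$$

is constant for every motion.

This construction is of a familiar kind and serves here as a tool. It combines Pohlmeyer's monodromy [9] with boundary matrices in the manner of Sklyanin [10]. The first relation (1.3) is a Lorentzian form of the bicycle correspondence [11].

We have $M=1+\lambda LJ+O(\lambda^2)$ and

$$\det M=d(\lambda)=(1+a_1^2\lambda^2)(1+a_2^2\lambda^2).$$

By (II), $M$ has zero exponential type.

Put $[Y]=\operatorname{Im}(y_1\bar y_2)$. Direct calculation gives

$$[Y]'=-\operatorname{Im}\lambda\;Y^*HY,\qquad [BY]=(1+a^2|\lambda|^2)[Y]-a\operatorname{Im}\lambda\;Y^*H(u)Y.\tag{2.4}$$

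For $\lambda\in\mathbb C_+$ and $Y\ne0$ it follows that

$$[MY]<D[Y],\qquad D=\prod_i(1+a_i^2|\lambda|^2)\ge|d| .$$

Thus $M$ maps the closed lower half-plane into its interior and has a fixed point $-w_-$ there. The corresponding eigenvalue obeys $|\Lambda_-|^2>D$. The other eigenvalue then obeys $|\Lambda_+|^2<D$, and the same inequality puts its eigenvector $w_+$ in $\mathbb C_+$. So $w_\pm$ are Herglotz functions.

Let $R=\Delta^2-d$ and $\sqrt R=\Lambda_+-\Delta$. Then

$$g:=\frac{w_++w_-}2=\frac{\sqrt R}{M_{21}},\qquad k:=\frac{w_+-w_-}2=\frac{M_{11}-M_{22}}{2M_{21}}.\tag{2.5}$$

The roots of $\Lambda^2-2\Delta\Lambda+d$ have equal moduli exactly when $\Delta^2=cd$ for some $c\in[0,1]$. We have shown that this never happens off the real axis.

One case must be set aside. Suppose that $\Delta$ is a polynomial of degree at most two. A Herglotz function is $O((1+|\lambda|^2)/\operatorname{Im}\lambda)$. By subharmonicity, the factor $1/|\operatorname{Im}\lambda|$ can be dropped from such a bound on an entire function. Applied to $-1/g$ in (2.5), this shows that $M_{21}$ is a polynomial, and its growth on the imaginary axis shows that its degree is at most three.

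The same is true in every rotated frame. Hence $\deg M\le3$ and $T=1+\lambda\hat e$ with $e$ null. The vanishing of the $\lambda^3$ term of $\Delta$ means that $u_1,e,u_2$ lie in one two-dimensional plane. This is the straight segment oscillating along its own direction, with colliding ends. It is known to be periodic [12], and we exclude it from now on.

We call $\Delta$ **admissible** if it has the following properties:

* it is real entire of zero exponential type, and is not a polynomial of degree at most two;
* $\Delta=1+O(\lambda^2)$;
* for every $c\in[0,1]$, all zeros of $\Delta^2-cd$ are real.

So the function (2.3) of every remaining motion is admissible.

Such a motion exists for all $t$. By (1.3), $a_1u_1^0\le L$. If $\psi_-^0$ had a finite limit as $\tau\to\pm\infty$, then $\psi_+^0$ would have one too. Then $T(\tau)\to1$, and $\Delta$ would be a limit of quadratic polynomials.

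We may therefore use $s=\psi_-^0\in\mathbb R$ as the parameter, so that $\operatorname{tr}H(\psi_-')=2$. Solutions of (2.1) for $\psi_-$ carry eigenvectors of $M$ into eigenvectors. Along these solutions $[Y]$ keeps its sign, so by (2.4) they are square integrable on the respective half-lines. Thus $w_\pm$ are the Weyl functions of $\psi_-$.

For a unit velocity $u$, let $\varpi(u)\in\mathbb C_+$ be the eigenvector of $\hat u$ with eigenvalue $i$. This identifies the velocity hyperboloid with $\mathbb C_+$. The kernel of $B(i/a)$ is $\varpi(u)$ and its image is $\overline{\varpi(u)}$. Hence

$$\varpi(u_1)=w_+(i/a_1),\qquad \overline{\varpi(u_2)}=-w_-(i/a_2).\tag{2.6}$$

By (I), (2.6) and (1.3), *the pair $W=(w_+,w_-)$ at $s=0$ determines the motion up to a spatial translation.* A time translation replaces $W$ by the pair $W_s$ of the shifted system.

## 3. Gaps and divisors

Let $\Delta$ be any admissible function. Near the real axis $F=\Delta/\sqrt d$ is analytic and takes values in $[-1,1]$ only at real points. Hence $F'\neq0$ where $|F|<1$, and a critical point with $|F|=1$ is a nondegenerate maximum of $|F|$.

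It follows that $\{R\le0\}$ is a locally finite union of nondegenerate intervals, the bands, and that $R$ has simple zeros at their ends. Also $R=-L^2\lambda^2+\dots$ with $L>0$. In every bounded band $F$ runs from $-1$ to $1$. Since $|F'|\le e^{o(|\lambda|)}$ on $\mathbb R$, the band through $\lambda$ has length at least $e^{-o(|\lambda|)}$.

We pass to the variable $z=-1/\lambda$. The set $G=\{z\ne0:R>0\}$ is a union of *gaps* $G_j=(\alpha_j,\beta_j)$. They lie in a bounded interval $[-Z,Z]$ and accumulate only at $0$; a gap may have an end at $0$.

The set $G^\delta=G\setminus[-\delta,\delta]$ has finitely many gaps. The components $b$ of $[-2Z,2Z]\setminus G^\delta$ will also be called bands. The estimate of band lengths gives

$$\sup\{|y|\ln^+(1/|b|):\ y\in b,\ |y|<\eta\}\to0\quad(\eta\to0),\tag{3.1}$$

uniformly in $\delta$. For the band containing $0$ one simply uses $|b|\ge|y|$.

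Let $\mathcal R(G)$ consist of the pairs of Herglotz functions with the following properties:

1. $w_\pm\to i$ as $z\to i\infty$.
2. $w_+=-\overline{w_-}$ almost everywhere on $\mathbb R\setminus G$.
3. On $G$ the functions $w_\pm$ are real meromorphic, and $w_+\ne-w_-$ in $\mathbb R\cup\{\infty\}$.

Define $\mathcal R(G^\delta)$ in the same way. The pair of a motion belongs to $\mathcal R(G)$ by (2.5). All these classes are shift invariant, because a transfer matrix is real entire, equals $1$ at $\lambda=0$, and acts on $w_+$ and $-w_-$ by the same map.

We recall their standard parametrization [13]. The argument of $g$ equals $\pi/2$ off $G$. In a gap $g$ is real, increasing and has no zeros, so it has at most one pole there. The exponential representation of a Herglotz function gives

$$g=i\prod_j\frac{\sqrt{(z-\alpha_j)(z-\beta_j)}}{z-\mu_j},\qquad \mu_j\in[\alpha_j,\beta_j].\tag{3.2}$$

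The singular part of the measure of $g$ consists of atoms $r_j$ at those $\mu_j$ that lie inside gaps, and possibly an atom $r_0$ at $0$. We put $r_j=0$ if $\mu_j$ is an end of its gap. The measures of $w_\pm$ have equal absolutely continuous parts, and $w_\pm$ have no common pole in $G$. Hence

$$k=\sum_j\frac{\varepsilon_jr_j}{\mu_j-z}+\frac cz,\qquad \varepsilon_j=\pm1,\quad |c|\le r_0 .\tag{3.3}$$

Conversely, (3.2) and (3.3) always define an element of $\mathcal R(G)$.

The point $(\mu_j,\varepsilon_j)$ lies on a circle $\Gamma_j$, made of two copies of the closed gap joined at the ends. The collection of these points is the *divisor*. For $G^\delta$ we have $r_0=0$, so $\mathcal R(G^\delta)$ is the torus of divisors.

Both $g$ and $k$ are analytic for $|z|>Z$. Define $X_1(W)$ and $X_2(W)$ by

$$k=-2X_1/z+\dots,\qquad g=i(1+2X_2/z+\dots).$$

Consider a sequence in $\mathcal R(G)$, or in $\mathcal R(G^\delta)$ with $\delta\to0$. Along a subsequence all divisor points converge, and then $g$ and each $r_j$ with $\mu_j\neq0$ converge. The measures of $k$ have bounded variation, so we may assume that they converge weakly. Their limit can differ from $\sum\varepsilon_jr_j\delta_{\mu_j}$ only by an atom at $0$. This atom is at most $r_0$ in modulus, because $g\pm k$ remain Herglotz.

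Thus *every such sequence has a limit point in $\mathcal R(G)$, and the divisor and $X_{1,2}$ pass to the limit.* In particular, $\mathcal R(G)$ is compact.

Both $w_+$ and $-w_-$ obey the Riccati equation

$$z\,\partial_sw=H_{11}w^2+2H_{12}w+H_{22}.\tag{3.4}$$

Its leading terms at $z=\infty$ give

$$H_{11}=1+\partial_sX_1(W_s),\qquad H_{12}=\partial_sX_2(W_s).\tag{3.5}$$

For a motion we may therefore fix the spatial origin by $(\psi_-^1,\psi_-^2)=(X_1,X_2)$.

The divisor need not determine $W$, but the ambiguity is only a shift. Let $W$ and $\tilde W$ have the same divisor. Then $\tilde g=g$ and $\tilde k=k+2s/z$, where $s=X_1(W)-X_1(\tilde W)$. Exchanging the pairs if necessary, assume $s\ge0$.

By (3.4), $w_+=\tilde w_+-2s/z$ is the Weyl function of the system that equals $\operatorname{diag}(0,2)$ on $(0,s)$ and continues as $\tilde H$. By (I), $H=\operatorname{diag}(0,2)$ on $(0,s)$. Applying (3.4) again, we find that

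$$\text{equal divisors imply}\quad \tilde W=W_s,\qquad s=X_1(W)-X_1(\tilde W).\tag{3.6}$$

## 4. Angle variables

We follow the classical route of Dubrovin equations, Abel sums and finite-gap approximation [14]. As for the Camassa–Holm equation [15], a change of the evolution parameter is needed; here it is supplied by $X_1$.

Almost periodicity of reflectionless canonical systems was studied in [16] for unbounded regular Widom spectra with the Direct Cauchy Theorem. Those hypotheses are not available here (for a polygonal $\psi_-$ the spectrum is even bounded), and the parameter used there is not the time. We use only (3.1).

### Finitely many gaps

Let $G^\delta$ have $N$ gaps, whose ends we again call $\alpha_j,\beta_j$. Put

$$\Pi=\prod(z-\alpha_j)(z-\beta_j),\qquad U=\prod(z-\mu_j),\qquad \Omega=i\sqrt\Pi .$$

The function $\Omega$ is real on the gaps. We have $g=\Omega/U$ and $k=V/U$, where $\deg V<N$ and $v_j:=V(\mu_j)=\varepsilon_j\Omega(\mu_j)$. Equation (3.4) becomes

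$$z\,\partial_sU=-2(H_{11}V+H_{12}U),\qquad z\,\partial_sV=H_{22}U-H_{11}(V^2+\Pi)/U .$$

The point $(\mu_j,v_j)$ moves on an oval of the curve $v^2=-\Pi(\mu)$, on which the form $d\mu/v=-2\,dv/\Pi'(\mu)$ is regular. The first equation gives, for $v_j\ne0$,

$$\frac{d\mu_j}{v_j}=\frac{2H_{11}\,ds}{\mu_jU'(\mu_j)} .\tag{4.1}$$

The second equation gives the same formula at $v_j=0$.

For an integrable function $\phi$ on the gaps, set

$$\mathcal A_\phi=\sum_j\varepsilon_j\int_{\alpha_j}^{\mu_j}\phi\,dx .$$

Take $\phi=zp(z)/\Omega$ with a real polynomial $p=\frac\omega2z^{N-1}+\dots$. Lagrange interpolation gives $\sum p(\mu_j)/U'(\mu_j)=\omega/2$. By (4.1) and (3.5), along the continuous motion of the points on their ovals,

$$d\mathcal A_\phi=\omega H_{11}\,ds=\omega\,(ds+dX_1).\tag{4.2}$$

If $\phi$ has zero integral over a gap, then $p$ has a zero in it. Consequently there is a unique $\phi_n^\delta$ of this form with

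$$\int_{G_j}\phi_n^\delta\,dx=\pi\delta_{jn}.$$

Here and below, functions on $G^\delta$ are extended to $G$ by zero. The function $\phi_n^\delta$ equals $\omega_n^\delta/2$ times a function of the type

$$\chi(x)=\frac{x}{\Omega(x)}\prod_{j\ne n}(x-\nu_j),\qquad \nu_j\in G_j\cap G^\delta .\tag{4.3}$$

The angles $\theta_n^\delta=\mathcal A_{\phi_n^\delta}-\omega_n^\delta X_1$ are continuous modulo $2\pi$, and by (4.2) they grow at the constant rates $\omega_n^\delta$. The angle $\theta_n^\delta$ winds once around $\Gamma_n$ and does not wind around the other circles. Hence the map $\theta^\delta:\mathcal R(G^\delta)\to\mathbb T^N$ has degree $\pm1$ and is onto.

### A uniform estimate

We show that, for fixed $n$,

$$\int_{|x|<\eta}|\chi|\,dx\to0\quad(\eta\to0),\tag{4.4}$$

uniformly in small $\delta$ and in the points $\nu_j$.

Choose for $\nu_n$ the end of $G_n$ farther from $0$, and put

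$$f(z)=\frac{\prod_j(z-\nu_j)}{\sqrt\Pi}=\exp\int_{G^\delta}\frac{\zeta(x)\,dx}{x-z},\qquad|\zeta|\le\tfrac12 .\tag{4.5}$$

Near $0$ we have $|\chi|\le C|xf|$. The function $if$ is Herglotz. Its measure has no atoms and has density $f/\pi$ off the gaps. By (4.5), $f$ is uniformly bounded at $z=iZ$, and $f=1+O(1/z)$ uniformly for $|z|\ge2Z$. The Herglotz representation therefore gives

$$\sum_b\int_bf\,dy\le C,\qquad |f(x)|\le C+\frac1\pi\sum_b\int_b\frac{f(y)\,dy}{|y-x|}\quad(x\in G^\delta).\tag{4.6}$$

For $y\in b$, let $e(y)$ be the distance from $y$ to the ends of $b$. For $\eta<1/3$,

$$\int_{x\in G^\delta,\,|x|<\eta}\frac{|x|\,dx}{|x-y|}\le 2\eta+\begin{cases}2|y|\ln^+(1/e(y)),&|y|<2\eta,\\0,&|y|\ge2\eta .\end{cases}\tag{4.7}$$

In the first case we used $|x|\le|x-y|+|y|$, and in the second $|x|\le|x-y|$.

On a band $b=[b_1,b_2]$, formula (4.5) gives

$$|(\ln f)'|\le\tfrac12\left[(y-b_1)^{-1}+(b_2-y)^{-1}\right].$$

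So the ratio of $f(y)$ to the value of $f$ at the midpoint lies between $(e/|b|)^{1/2}$ and $(|b|/e)^{1/2}$. Hence

$$\int_bf\ln(|b|/e)\,dy\le C\int_bf\,dy .\tag{4.8}$$

Combine (4.6) and (4.7), using $\ln^+(1/e)\le\ln(|b|/e)+\ln^+(1/|b|)$ and (4.8). The integral in (4.4) is then at most a constant times the sum of $\eta$ and the supremum (3.1), taken at $2\eta$. This proves (4.4).

Only finitely many gaps meet $\{|x|\ge\eta\}$, and they are separated by bands of positive length. There (4.5) bounds $|\chi|$ by $C_\eta\operatorname{dist}(x,\partial G)^{-1/2}$ for $\delta<\eta/2$. The same formula shows that

$$|\chi|\ge c>0\quad\text{on each compact subinterval of }G_n,\tag{4.9}$$

again uniformly. Moreover, $\chi$ has one sign on $G_n$.

### Infinitely many gaps

Choose a sequence $\delta\to0$ along which the zeros $\nu_j$ of every $\phi_n^\delta$ converge. By (4.4), (4.9) and dominated convergence, $\phi_n^\delta\to\phi_n$ in $L^1(G)$ and $\omega_n^\delta\to\omega_n\ne0$. Explicitly,

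$$\phi_n=\frac{\omega_n}{2i}\,\frac{z}{\sqrt{(z-\alpha_n)(z-\beta_n)}}\prod_{j\ne n}\frac{z-\nu_j}{\sqrt{(z-\alpha_j)(z-\beta_j)}},\qquad\int_{G_j}\phi_n=\pi\delta_{jn}.\tag{4.10}$$

Define

$$\theta_n=\mathcal A_{\phi_n}-\omega_nX_1\pmod{2\pi}.\tag{4.11}$$

These functions are continuous on $\mathcal R(G)$. Since $|\mathcal A_\phi-\mathcal A_{\phi'}|\le\|\phi-\phi'\|_{L^1}$, the convergence $W^\delta\to W$ implies $\theta_n^\delta(W^\delta)\to\theta_n(W)$. Each $\theta^\delta$ is onto, so taking limit points shows that $\theta$ is onto.

Given $W$, choose $W^\delta\in\mathcal R(G^\delta)$ whose divisors tend to that of $W$. A limit point of $W^\delta$ lies on the orbit of $W$, by (3.6). By (I), shifts commute with this limit. Hence

$$\theta_n(W_s)=\theta_n(W)+\omega_ns .\tag{4.12}$$

The angle $\theta_n$ differs by a bounded function from an angular coordinate on $\Gamma_n$. So $\omega_n$ is the mean angular velocity of the $n$th divisor point, and does not depend on the chosen sequence.

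It remains to prove that $\theta$ is one-to-one. We first show that *the sums $\mathcal A_{\phi_j}$ modulo $2\pi$ determine the divisor.* Suppose that two divisors have equal sums but differ on $\Gamma_n$. On each $G_j$ put

$$q_0=\varepsilon_j1_{(\alpha_j,\mu_j)}-\tilde\varepsilon_j1_{(\alpha_j,\tilde\mu_j)} .$$

Then $|q_0|\le2$ and $\int q_0\phi_j\in2\pi\mathbb Z$ for all $j$.

Let $I$ be the finite set of gaps that meet $\{|x|\ge\eta\}$, with $\eta$ so small that $n\in I$. Add a suitable even integer to $q_0$ on each gap of $I$. We obtain a bounded function $q$ with

$$\int q\,\phi_j\,dx=0\qquad(j\in I).\tag{4.13}$$

The function $q$ has two further properties.

* It does not change sign in any gap. Indeed, on a gap the values of $q_0$ lie in $\{0,1,2\}$ or in $\{0,-1,-2\}$.
* We have $|q|\ge1$ on at least one of two fixed subintervals of $G_n$, whatever integer was added. Indeed, on $G_n$ the function $q_0$ either takes an odd value or takes two different even values.

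In the span of $\phi_j^\delta$, $j\in I$, choose a nonzero $\chi^\delta$ satisfying the $|I|-1$ linear conditions

$$\int_{G_j}q\chi^\delta=0,\qquad j\in I\setminus\{n\}.$$

If $q$ vanishes on $G_j\cap G^\delta$, impose $\int_{G_j}\chi^\delta=0$ instead. The numerator of $\chi^\delta$ then has a zero in every gap of $G^\delta$ except the $n$th. After normalization, $\chi^\delta$ is therefore of the type (4.3).

Its coefficients in the basis $\phi_j^\delta$ are $\pi^{-1}\int_{G_j}\chi^\delta$, and they are bounded as $\delta\to0$. By (4.13), $\int q\chi^\delta\to0$. On the other hand, (4.9) gives

$$\Big|\int q\chi^\delta\Big|\ge c'-2\int_{|x|<\eta}|\chi^\delta|,$$

with $c'>0$ independent of $\eta$ and $\delta$. For small $\eta$ this contradicts (4.4). So the divisors coincide.

Now let $\theta(W)=\theta(\tilde W)$. Since $X_1$ is bounded and continuous, the equation $s=X_1(W)-X_1(\tilde W_s)$ has a solution. By (4.11) and (4.12), $W$ and $\tilde W_s$ have equal sums $\mathcal A_{\phi_j}$, and hence equal divisors. Then (3.6) gives $\tilde W_s=W_s$, that is, $\tilde W=W$.

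Thus *$\theta$ is a homeomorphism of $\mathcal R(G)$ onto the torus $\prod_j\mathbb R/2\pi\mathbb Z$, and it turns the shift into the linear flow (4.12).*

## 5. General solution of the boundary equations

We now show that, for every admissible $\Delta$, every $W\in\mathcal R(G)$ comes from a motion with this $\Delta$.

Let $\Lambda_+$ be the smaller root of $\Lambda^2-2\Delta\Lambda+d$ for $\lambda\in\mathbb C_+$, and let $\sqrt R=\Lambda_+-\Delta$. Set

$$M=\Delta+\frac{\sqrt R}{g}\begin{pmatrix}k&w_+w_-\\1&-k\end{pmatrix}.\tag{5.1}$$

The factor $\sqrt R/g$ is real on both bands and gaps. It is bounded near the ends of bands and vanishes at each $\mu_j\ne0$. At these points $k$ and $w_+w_-=g^2-k^2$ have at most simple poles. Hence $M$ is real entire.

The bound on Herglotz functions used in Sect. 2 shows that $M$ has zero type. Further, $\det M=d$ and $M=1+\lambda LJ+O(\lambda^2)$. The eigenvectors of $M$ are $\pm w_\pm$, with eigenvalues $\Lambda_\pm$.

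We check that $M(\lambda)$ preserves the lower half-plane for $\lambda\in\mathbb C_+$. Map this half-plane onto the unit disc, sending any chosen point to $0$. The fixed points of $M$ become $\varsigma_-$ and $1/\varsigma_+$, with $|\varsigma_\pm|<1$. With $\varrho=\Lambda_+/\Lambda_-$, the image of $0$ is

$$\frac{(1-\varrho)\,\varsigma_-}{1-\varrho\,\varsigma_+\varsigma_-}.$$

The numerator is bounded. The denominator is bounded and has positive real part, so it is outer. For real $\lambda$ the quotient has modulus less than $1$, because $M$ is real with positive determinant. Smirnov's maximum principle gives the same bound in $\mathbb C_+$.

Define $u_1,u_2$ by (2.6). We split off the corresponding factors by the Schwarz lemma, as in Potapov's theory [17].

The matrix $M(i/a_2)$ has rank one and image $\overline{\varpi(u_2)}$. So $M_1=B_2^{-1}M$ is entire. In a disc coordinate centred at $\overline{\varpi(u_2)}$, the matrix $B_2$ acts as multiplication by $(1+ia_2\lambda)/(1-ia_2\lambda)$. The image under $M(\lambda)$ of a fixed point of the disc is a function of $\lambda$ that is bounded by $1$ and vanishes at $i/a_2$. By the Schwarz lemma, $M_1$ maps the lower half-plane into its closure.

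The matrix $M_1(i/a_1)$ is singular. Its kernel is contained in that of $M(i/a_1)$ and hence equals $\varpi(u_1)$; this holds also when $a_1=a_2$. So $T=M_1B_1^{-1}$ is entire. The same argument, applied to $M_1^{-1}$ and the upper half-plane, shows that $T^{-1}$ maps $\mathbb C_+$ into its closure.

By (III), $T$ is a transfer matrix. Its interval has positive length, since $\Delta$ is not quadratic. By (II), $\det H=0$ almost everywhere, so $H=H(\psi_+')$ for a null arc $\psi_+$. The data $u_1,\psi_+,u_2$ define a motion in the rest frame whose matrix is (5.1), as required.

Finally, fix the spatial origin as after (3.5). By (I) and (2.6), the functions $\psi_-(s)$ and $u_i(s)$ depend continuously on $W$, locally uniformly in $s$. By (1.3), the same is true of $\psi_+$ and of the two world lines. These are graphs over $t$. So the positions and velocities of the masses at $t=0$, and the string at $t=0$ as a compact set, are continuous functions on the torus.

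A continuous function on a finite or countable product of circles is a uniform limit of trigonometric polynomials. We have proved the following.

**Theorem.** *Fix $\gamma,m_1,m_2>0$. Consider all motions of finite energy in $E^1_2$, in the rest frame and up to spatial translations, other than the straight segment oscillating along itself.*

1. *The function $\Delta$ is conserved, and the functions that occur are exactly the admissible ones.*
2. *For each admissible $\Delta$, the angles (4.11) map the set of motions with this $\Delta$ homeomorphically onto a torus, with one circle for each gap. Time translation acts by $\theta_j\mapsto\theta_j+\omega_jt$. The frequencies depend only on $\Delta$ and obey (4.10).*
3. *The positions and velocities of the masses, and the shape of the string in the Hausdorff metric, are uniformly almost periodic functions of $t$. Their frequencies are integer combinations of the $\omega_j$.*
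4. *The integrals $\Delta(\lambda)$ are complete. On a level set of $\Delta$, every continuous integral of motion is a uniform limit of linear combinations of the functions $\exp(i\sum n_j\theta_j)$, taken over finite integer vectors with $\sum n_j\omega_j=0$. In the absence of such resonances it is constant.*

The last assertion follows by taking Fourier coefficients on the torus.

As a check, take the helicoid, $\psi_-'=(1,\cos\omega s,\sin\omega s)$ with $\omega>0$. It has the single gap $(-4/\omega,0)$, and (4.10) returns the frequency $\omega$. The theorem makes no claim about non-planar motions in higher dimensions.

## 6. Constants of motion for periodic torsions

Let the motion be smooth, let $\psi_\pm''^2=-A^2\neq0$, and suppose that the torsion of the first world line has period $2rl$. Every period $nl$ is covered by taking $r=n/2$ or $r=n$.

By the Frenet equations and (1.2), the shift $\tau\to\tau+2rl$ acts on $\hat\psi'_\pm$ and $\hat u_i$ as conjugation by a constant matrix $O\in SL_2(\mathbb R)$. Put

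$$E(\tau)=B_2(\tau+l)B_1(\tau+2l),\qquad Q=E(\tau)E(\tau+2l)\cdots E(\tau+2(r-1)l)\,O .$$

By (2.2), $\dot Q=\lambda[\hat\psi_-',Q]$. So $\operatorname{tr}Q$ is a conserved polynomial in $\lambda$.

Also by (2.2), $M(\tau)=E(\tau)T_-$ and $M(\tau+2l)=T_-E(\tau)$, where $T_-$ is the transfer matrix of $\psi_-$ from $\tau$ to $\tau+2l$. Therefore $M(\tau)E(\tau)=E(\tau)M(\tau+2l)$, and $Q$ commutes with $M$. As in the Burchnall–Chaundy theory and the closed dressing chain [18], it follows that

$$(\tfrac12\operatorname{tr}Q)^2-d^{\,r}=(Q_{21}/M_{21})^2R .\tag{6.1}$$

We compute the leading term on the left. Write $H(\psi')=\xi\xi^T$. The gauge condition makes $\det(\xi,\dot\xi)$ a constant, which we call $A$, allowing either sign. Hence $\ddot\xi=\mathcal V\xi$ for some function $\mathcal V$. For a solution of (2.1), the scalar $y=\xi^TY$ obeys

$$\dot y=\dot\xi^TY,\qquad \ddot y=(\mathcal V+A\lambda)y .$$

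At an end we may take $\xi_{\rm out}^T=\xi_{\rm in}^T\hat u$. Since $\xi_{\rm in}^T\hat\psi'_{\rm in}=0$, eq. (1.2) gives $\xi_{\rm in}^T\dot{\hat u}=-K\rho\,\xi_{\rm out}^T$. So $A$ is the same for both waves. Moreover $\det(\xi_{\rm out},\xi_{\rm in})=2\rho$. The relation $Y_{\rm in}=BY_{\rm out}$ therefore reads

$$y_{\rm in}=(a\lambda+\alpha)\,y_{\rm out}+(2\rho/A)\,\dot y_{\rm out},$$

with $\alpha$ independent of $\lambda$.

In the variables $(y,\dot y/\sqrt{A\lambda})$, the matrix $O$ acts as $\pm1$, and

$$B=\pm a\lambda\left[1+\frac{K\rho}{\sqrt{A\lambda}}\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(\lambda^{-1})\right].$$

Multiplying the $2r$ factors, we find that $\operatorname{tr}Q$ has degree $2r$ and that

$$(\tfrac12\operatorname{tr}Q)^2-d^{\,r}=\frac{(a_1a_2)^{2r}}{A}\,h^2\lambda^{4r-1}+\dots,\tag{6.2}$$

$$h=\sum_{m=0}^{r-1}\big[K_1\rho_1(\tau+2ml)+K_2\rho_2(\tau+(2m+1)l)\big]>0 .$$

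The quantity $h$ is the integral of [4]. For even $n$ this is immediate. For odd $n=r$, the shifts $2ml$ run through all residues modulo $nl$, which gives the formula of [4] for odd periods.

By (6.1), every simple zero of $R$ is a zero of the polynomial (6.2). There are therefore at most $4r-1$ ends of bands, and at most $2r$ gaps.

So a motion whose torsions have period $2rl$ lies on a torus of dimension at most $2r$. Its constant $h^2$ is, up to a fixed factor, the leading coefficient of the conserved polynomial (6.2). For general motions the polynomial $\operatorname{tr}Q$ is replaced by the entire function $\Delta$, and periodicity by almost periodicity.
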